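\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cp}{\mathbin{\Box}}
\newcommand{\rT}{\widetilde{T}}
\newcommand{\TM}{\mathcal{M}}
\DeclareMathOperator{\MH}{MH}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\rank}{rank}

\title[The Mayer--Vietoris sequence in magnitude homology]{When does magnitude homology have a Mayer--Vietoris sequence?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hepworth and Willerton proved excision and Mayer--Vietoris theorems for the magnitude homology of a union of two graphs, assuming that the intersection is convex and that one of the graphs projects to it. We replace the projecting hypothesis by a necessary and sufficient condition, and compute the error in the first length where it fails. When the intersection is a block graph, the condition becomes an elementary test on distances. We prove that no such test exists in general: the exactness of the Mayer--Vietoris sequence is undecidable, even when each piece is the intersection with one triangle attached and the magnitudes satisfy inclusion-exclusion.
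\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let a graph $X$ be the union of subgraphs $G$ and $H$ whose intersection $K$ is convex, meaning that distances in $K$ agree with those in $X$. Leinster~\cite[Theorem~4.9]{L} showed that if $H$ projects to $K$ then the magnitudes satisfy
\begin{equation}\label{IE}
\#X=\#G+\#H-\#K.
\end{equation}
Hepworth and Willerton~\cite{HW} categorified this under the same hypothesis. They proved \emph{excision}, which says that the magnitude homology of $X$ can be computed from the tuples lying wholly in $G$ or wholly in $H$, and deduced that
\begin{equation}\label{SES}
0\to\MH_{*,*}(K)\to\MH_{*,*}(G)\oplus\MH_{*,*}(H)\to\MH_{*,*}(X)\to0
\end{equation}
is split exact. They also found by computer that exactness fails for two pentagons glued along an edge. In this paper we determine the convex decompositions for which excision holds.

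\subsection{The criterion}
Vertices $a\in G\setminus K$ and $b\in H\setminus K$ give functions $d(a,-)$ and $d(b,-)$ on $K$. We call these \emph{transverse} if a certain chain complex, built from $K$ and the two functions alone, is acyclic. Theorem~\ref{excision} shows that the following are equivalent:
\begin{itemize}
\item excision holds;
\item for all such $a,b$, the magnitude homology of $X$ with endpoints $a,b$ vanishes;
\item for all such $a,b$, the two distance functions are transverse.
\end{itemize}
Projecting decompositions satisfy these conditions, but so do many in which neither side projects. There is then a long exact Mayer--Vietoris sequence. It reduces to~\eqref{SES} under mild assumptions (Theorem~\ref{MV}), but unlike in the projecting case its connecting map can be nonzero (Example~\ref{nonsplit}).

When $K$ is a block graph, for instance a tree, Theorem~\ref{block} turns transversality into two elementary conditions on distances. In particular, if $K$ is complete then~\eqref{SES} is exact precisely when $G$ or $H$ projects to $K$.

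\subsection{Undecidability}
What one would most like is a finite test of this kind for every $K$. Our main result is that there is none. In Theorem~\ref{main} we construct, from any Turing machine, a convex decomposition for which~\eqref{SES} is exact if and only if the machine never halts. In these examples $X$ has bounded diameter and only two vertices outside $K$, and the identity~\eqref{IE} always holds. So magnitude cannot see the obstruction, and the first length in which it appears has no computable bound in terms of the size of $X$.

\subsection{Earlier work}
The theorem of~\cite{HW} was extended to metric spaces by Bottinelli and Kaiser~\cite{BK} and to magnitude homotopy types by Tajima and Yoshinaga~\cite{TY}, both keeping the projecting (or gated) hypothesis. Versions for suitable cofibrations in the directed setting appear in~\cite{HR,LRW}. Roff~\cite{R} studied gluings with non-projecting vertices in order to compare the magnitudes of twisted graphs.

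The complexes that define transversality occur in the proof of excision in~\cite{HW}, and the sufficiency half of our criterion is the filtration argument given there, with coefficients added. We use the description of magnitude homology as Tor over the distance algebra, due to Asao and Ivanov~\cite{AI}. Chan and Xing~\cite{CX} interpret projections in that language as giving projective modules. For undecidability in the homological algebra of graded algebras see Anick~\cite{A}. The machine in Lemma~\ref{queue} uses a standard clock argument, and related problems are treated in~\cite{KO}.

\subsection{Further directions and open questions}
\begin{itemize}
\item Is excision decidable when $K$ is a median graph, or when $X$ is bipartite?
\item What is the least diameter for which it is undecidable? We have not tried to optimise our bound.
\end{itemize}

\subsection{Organisation of the paper}
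Section~\ref{S:potentials} introduces transversality. Sections~\ref{S:MV}, \ref{S:block} and~\ref{S:undec} contain the criterion, the case of block graphs and the undecidability theorem. The longer proofs are postponed to Sections~\ref{S:pfexc}, \ref{S:pfedge} and~\ref{S:pfmachine}.

\section{Transverse potentials}\label{S:potentials}

Graphs are finite, simple, nonempty and connected. (Disconnected graphs can be treated one component at a time.) We write $\ell(x_0,\dots,x_k)=\sum_i d(x_{i-1},x_i)$. Groups carry a grading by length, and $\langle n\rangle$ raises length by $n$.

\begin{definition}[Potentials]
A \emph{potential} on a graph $K$ is a function $f\colon V(K)\to\Z$ with $|f(x)-f(y)|\le d(x,y)$. A vertex $p$ is a \emph{gate} for $f$ if $f=f(p)+d(p,-)$.
\end{definition}

If $K$ is convex in $H$, then each $b\in H$ gives a potential $d_b=d(b,-)$ on $K$. To say that $H$ \emph{projects} to $K$ is to say that all of these have gates.

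\begin{definition}[Transversality]
Let $f,g$ be potentials on $K$. Let $T^K_{k,l}(f,g)$ be the free abelian group on the tuples $(x_0,\dots,x_k)$ of vertices, with consecutive entries distinct, such that
\[
f(x_0)+\ell(x_0,\dots,x_k)+g(x_k)=l.
\]
For $k\ge1$ the differential is $\sum_{i=0}^k(-1)^i\partial_i$, where $\partial_i$ deletes $x_i$ if that leaves the displayed quantity unchanged, and is zero otherwise. Put $m=\min(f+g)$. The \emph{augmentation} $T^K_{0,m}(f,g)\to\Z$ sends every generator to $1$. We write $\rT^K(f,g)$ for the augmented complex, whose extra copy of $\Z$ has degree $-1$ and length $m$. We call $f$ and $g$ \emph{transverse} if $\rT^K(f,g)$ is acyclic.
\end{definition}

The augmentation is onto, so $f$ and $g$ are transverse exactly when the total homology of $T^K(f,g)$ is $\Z$. This is unaffected by exchanging $f$ and $g$ or adding constants to them. Up to the sign of the differential, $T^K(0,0)$ is the magnitude chain complex $\MC_{*,*}(K)$. That complex splits according to the first and last entries $a,b$ of a tuple, and we denote the corresponding summand of its homology by $\MH_{*,*}(K;a,b)$.

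The \emph{distance algebra} $\sigma K$ has a $\Z$-basis of elements $e_{xy}$ of length $d(x,y)$. We have $e_{xy}e_{yz}=e_{xz}$ if $d(x,y)+d(y,z)=d(x,z)$, and all other products of basis elements vanish. A graded module $N$ consists of graded groups $N(x)$ and maps $N(x)\to N(y)$, raising length by $d(x,y)$, that compose according to this rule. Since $d$ is symmetric we identify left and right modules.

A potential $f$ defines a module $M_f$ with $M_f(x)=\Z\langle f(x)\rangle$, in which the map from $x$ to $y$ is $1$ if $f(y)=f(x)+d(x,y)$ and $0$ otherwise. The module $P_x=M_{d_x}$ is projective, and $P_x\otimes_{\sigma K}N=N(x)$. By inspection, $T^K(f,g)$ is the normalised two-sided bar construction on $M_f$ and $M_g$, relative to the subring spanned by the $e_{xx}$. As everything is free over $\Z$, we obtain
\begin{equation}\label{tor}
\HH_*\bigl(T^K(f,g)\bigr)\cong\operatorname{Tor}^{\sigma K}_*(M_f,M_g).
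\end{equation}
Given potentials $f$ on $K$ and $f'$ on $L$, let $f\oplus f'$ be the potential $(x,y)\mapsto f(x)+f'(y)$ on the cartesian product $K\cp L$.

\begin{lemma}\label{basic}
A potential with a gate is transverse to every potential. For all potentials $f,g$ on $K$ and $f',g'$ on $L$ the shuffle map
\[
T^K(f,g)\otimes T^L(f',g')\longrightarrow T^{K\cp L}(f\oplus f',g\oplus g')
\]
is a quasi-isomorphism. It commutes with augmentations and with inclusions of convex subgraphs.
\end{lemma}

\begin{proof}
If $p$ is a gate for $f$ then $M_f=P_p\langle f(p)\rangle$, so~\eqref{tor} is a single copy of $\Z$. The second claim is the Eilenberg--Zilber theorem for bar constructions, since $\sigma(K\cp L)=\sigma K\otimes\sigma L$ and $M_{f\oplus f'}=M_f\otimes M_{f'}$. The last is clear from the formula for the shuffle map.
\end{proof}

\section{The Mayer--Vietoris sequence}\label{S:MV}

\begin{definition}[Convex decompositions]
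A \emph{convex decomposition} $(X;G,H)$ consists of a graph $X$ and subgraphs with $X=G\cup H$ such that $K=G\cap H$ is convex in $X$. An ordered pair of vertices is \emph{opposite} if one lies in $G\setminus K$ and the other in $H\setminus K$. Put $\MC(G,H)=\MC(G)+\MC(H)\subset\MC(X)$. The decomposition is \emph{excisive} if this inclusion is a quasi-isomorphism.
\end{definition}

Here $G$ and $H$ are convex in $X$ by~\cite[Lemma~4.3]{L}, so lengths of tuples are unambiguous. A path between opposite vertices $a,b$ must meet $K$, so $d(a,b)=\min_K(d_a+d_b)$.

\begin{theorem}[The criterion for excision]\label{excision}
Let $(X;G,H)$ be a convex decomposition and let $\lambda\ge0$ be an integer. The following are equivalent.
\begin{enumerate}
\item[(i)] $\MC_{*,l}(G,H)\to\MC_{*,l}(X)$ is a quasi-isomorphism for all $l<\lambda$.
\item[(ii)] $\MH_{*,l}(X;a,b)=0$ for all opposite pairs $(a,b)$ and all $l<\lambda$.
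\item[(iii)] $\rT^K_{*,l}(d_a,d_b)$ is acyclic for all opposite pairs $(a,b)$ and all $l<\lambda$.
\end{enumerate}
When they hold,
\begin{equation}\label{defect}
\MH_{k,\lambda}(X)\cong\HH_k\bigl(\MC_{*,\lambda}(G,H)\bigr)\oplus\bigoplus_{(a,b)\ \mathrm{opposite}}\HH_{k-2}\bigl(\rT^K_{*,\lambda}(d_a,d_b)\bigr).
\end{equation}
The same is true with rational coefficients. In particular, the decomposition is excisive if and only if $d_a$ and $d_b$ are transverse on $K$ for every opposite pair.
\end{theorem}

We will also need two by-products of the proof.

\begin{proposition}\label{coeffs}
Let $(X;G,H)$ be a convex decomposition.
\begin{enumerate}
\item[(a)] If it is excisive, then $T^G(f,g)+T^H(f,g)\to T^X(f,g)$ is a quasi-isomorphism for all potentials $f,g$ on $X$.
\item[(b)] If $\rT^K_{*,l}(d_a,d_b)$ has Euler characteristic zero for all $l$ and all opposite pairs, then~\eqref{IE} holds.
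\end{enumerate}
\end{proposition}

Both results are proved in Section~\ref{S:pfexc}.

\begin{theorem}[Mayer--Vietoris]\label{MV}
An excisive decomposition has a natural long exact sequence
\[
\cdots\to\MH_{k,l}(K)\to\MH_{k,l}(G)\oplus\MH_{k,l}(H)\to\MH_{k,l}(X)\to\MH_{k-1,l}(K)\to\cdots.
\]
Suppose that $(X;G,H)$ is a convex decomposition in which either $K$ is diagonal, or no vertex of $H\setminus K$ lies on a shortest path between two vertices of $K$. Then~\eqref{SES} is exact if and only if the decomposition is excisive, and in that case it splits.
\end{theorem}

Recall that $K$ is \emph{diagonal} if $\MH_{k,l}(K)=0$ for $k\ne l$.

\begin{proof}
The long exact sequence comes from the short exact sequence
\begin{equation}\label{chains}
0\to\MC(K)\to\MC(G)\oplus\MC(H)\to\MC(G,H)\to0.
\end{equation}
If~\eqref{SES} is exact then $\MH(X;a,b)=0$ for opposite pairs, so the decomposition is excisive by Theorem~\ref{excision}. It remains to see that either hypothesis makes $\MH(K)\to\MH(H)$ split injective.

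Under the first we need only consider $k=l$, where there are no boundaries. There the map is injective and its cokernel embeds in the free group $\MC_{l,l}(H)/\MC_{l,l}(K)$. Under the second, the tuples with an entry outside $K$ span a subcomplex of $\MC(H)$ complementary to $\MC(K)$.
\end{proof}

If $H$ projects to $K$, then the decomposition is excisive by Lemma~\ref{basic} and Theorem~\ref{excision}, and the second hypothesis holds. So we recover the split exact sequence of~\cite{HW}. Here is a family of examples that need not project.

\begin{proposition}\label{product}
Let $K\subset U$ and $L\subset W$ be convex subgraphs, and put $Z=(U\cp L)\cup(K\cp W)$. Then $Z$ is convex in $U\cp W$, and $(Z;U\cp L,K\cp W)$ is an excisive decomposition.
\end{proposition}

\begin{proof}
The two pieces and their intersection $K\cp L$ are convex in $U\cp W$. Vertices $(u,y)\in U\cp L$ and $(x,w)\in K\cp W$ are joined inside $Z$ by a shortest path of $U\cp W$ passing through $(x,y)$, so $Z$ is convex too. Their potentials on $K\cp L$ are $d_u\oplus d_y$ and $d_x\oplus d_w$. Since $d_x$ has a gate in $K$ and $d_y$ has one in $L$, these are transverse by Lemma~\ref{basic}.
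\end{proof}

\begin{example}[A nonzero connecting map]\label{nonsplit}
Take $K=L=C_5$, and let $U=W$ be the wheel obtained by joining $C_5$ to a new vertex. We use three facts from~\cite{HW}: joins are diagonal, $\MH_{2,3}(C_5)\cong\Z^{10}$, and the exterior product $\MH(K)\otimes\MH(L)\to\MH(K\cp L)$ is natural and injective. A nonzero class $\xi\in\MH_{2,3}(C_5)$ therefore dies in the wheel, and $\xi\cp\xi$ is a nonzero class that dies in both $U\cp L$ and $K\cp W$. Hence the connecting map $\MH_{5,6}(Z)\to\MH_{4,6}(C_5\cp C_5)$ is nonzero.
\end{example}

\begin{example}[Two pentagons]
Glue two copies of $C_5$ along an edge $K$. The only vertices without gates are the two apexes, whose potentials are constant with value $2$. The first homology of $\rT^K(2,2)$ is a copy of $\Z$ in degree $0$ and length $4$. So excision holds for $l<4$, and~\eqref{defect} contributes an extra $\Z^2$ to $\MH_{2,4}(X)$. This is the discrepancy observed in the appendix of~\cite{HW}.
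\end{example}

\section{Gluing along block graphs}\label{S:block}

A \emph{block graph} is one built from complete graphs, its \emph{blocks}, by repeatedly attaching a new block at a single vertex. Trees and complete graphs are examples. Block graphs are diagonal, by the computations for complete graphs and wedge sums in~\cite{HW}.

\begin{theorem}\label{block}
Let $(X;G,H)$ be a convex decomposition in which $K$ is a block graph. Then~\eqref{SES} is exact if and only if every opposite pair $(a,b)$ satisfies the following conditions, and in that case it splits.
\begin{enumerate}
\item[(a)] Each block has a unique vertex nearest to $a$ or a unique vertex nearest to $b$.
\item[(b)] For each $l\ge d(a,b)$, the vertices $x\in K$ with $d(a,x)+d(x,b)\le l$ induce a connected subgraph.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems~\ref{excision} and~\ref{MV} we must show that (a) and (b) together are equivalent to the transversality of $d_a$ and $d_b$. We omit these potentials from the notation. Any two potentials on a single vertex are transverse, so Proposition~\ref{coeffs}(a) and induction show that $T^K$ is quasi-isomorphic to its subcomplex $T'=\sum_YT^Y$, where $Y$ runs over the blocks. This sum is direct in positive degrees.

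Suppose (a) fails for $Y$. Choose $s\ne s'$ in $Y$ nearest to $a$ and $t\ne t'$ in $Y$ nearest to $b$, with $s'\ne t'$. All faces of $(s,s',t',t)$ vanish, and $T^Y$ has no generator of higher degree in that length. So $\HH_3(T^Y)\ne0$, and hence $\HH_3(T')\ne0$.

Now suppose (a) holds. On a complete graph a unique minimum is a gate, so the augmentation of each $T^Y$ is a quasi-isomorphism. Write $h=d_a+d_b$ and $h(Y)=\min_Yh$. Let $I$ be the tree whose nodes are the vertices and blocks of $K$, joined by incidence, and let $I_l$ be the subgraph induced by the nodes with $h\le l$. The complex $T'$ is the cokernel of the injective difference map
\[
\bigoplus_{(x,Y):\,x\in Y}T^{\{x\}}\longrightarrow\bigoplus_xT^{\{x\}}\oplus\bigoplus_YT^Y.
\]
Replace the cokernel by the mapping cone and each $T^Y$ by $\Z\langle h(Y)\rangle$. In length $l$ the result is the cellular chain complex of $(I_l,I_{l-1})$. Thus transversality holds exactly when each nonempty $I_l$ is acyclic, that is, connected. This is condition (b).
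\end{proof}

\begin{corollary}
If $K$ is complete, then~\eqref{SES} is exact if and only if $G$ or $H$ projects to $K$.
\end{corollary}

\begin{proof}
Condition (b) is automatic, and (a) fails for some pair exactly when each side contains a vertex without a gate.
\end{proof}

\begin{example}
If $X$ is bipartite and $K$ is a tree, then (a) is automatic. For instance, let $K$ be the path $x_1x_2x_3x_4$, join $a$ to $x_1,x_3$, and join $b$ to $x_2,x_4$. Neither side projects, but $d_a+d_b$ is constant and so~\eqref{SES} is split exact.
\end{example}

\section{Undecidability}\label{S:undec}

Turing machines will have a one-way infinite tape, off whose end they never move, and are started on the blank tape.

\begin{theorem}\label{main}
From a Turing machine $\TM$ one can compute a convex decomposition $(X;G,H)$ with the following properties.
\begin{enumerate}
\item[(a)] Each of $G$ and $H$ is obtained from $K$ by joining one new vertex to the two ends of an edge, and $X$ has diameter at most $167$.
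\item[(b)] $\#X=\#G+\#H-\#K$.
\item[(c)] If $\TM$ does not halt, then the decomposition is excisive and~\eqref{SES} is split exact.
\item[(d)] If $\TM$ halts, then the decomposition is not excisive, and for some $k,l$
\[
\rank\MH_{k,l}(X)>\rank\MH_{k,l}(G)+\rank\MH_{k,l}(H)-\rank\MH_{k,l}(K).
\]
\end{enumerate}
Consequently no algorithm decides whether a convex decomposition is excisive, or whether~\eqref{SES} is exact.
\end{theorem}

Each individual length can be checked by a finite computation. It follows that no computable function of the number of vertices bounds the first length in which excision fails.

The proof has two steps. We first encode $\TM$ in a pair of potentials, and then replace the potentials by distance functions of edges.

\begin{proposition}\label{machine}
From $\TM$ one can compute potentials $f,g$ on a graph $K$ of diameter at most $10$ such that $\rT^K(f,g)$ has Euler characteristic zero in every length, is acyclic if $\TM$ does not halt, and has nonzero rational homology if $\TM$ halts.
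\end{proposition}

An \emph{edge potential} is one of the form $\min(d_x,d_y)$, where $\{x,y\}$ is an edge.

\begin{proposition}\label{edge}
From potentials $f,g$ on a graph $K$ of diameter at most $D$, where $D\ge1$, one can compute potentials $f',g'$ on a graph $K'$ of diameter at most $4D+1$ such that
\[
\HH_*\bigl(\rT^{K'}(f',g')\bigr)\cong\HH_*\bigl(\rT^K(f,g)\bigr)\otimes F.
\]
Here $F$ is a nonzero free bigraded group, bounded below in length and of finite rank in each length. Moreover $f'$ is an edge potential, and if $g$ is an edge potential then so is $g'$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Propositions~\ref{machine} and~\ref{edge}]
Take the potentials of Proposition~\ref{machine}, apply Proposition~\ref{edge}, exchange the two potentials, and apply it again. This gives two edge potentials on a graph $K$ of diameter at most $165$, still with the three homological properties of Proposition~\ref{machine}. Form $G$ by joining a new vertex $a$ to the ends of the first edge, and $H$ by joining a new vertex $b$ to the ends of the second. Neither $a$ nor $b$ lies on a shortest path between vertices of $K$. So the decomposition is convex, (a) holds, and the second hypothesis of Theorem~\ref{MV} is satisfied.

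The only opposite pairs are $(a,b)$ and $(b,a)$, and $d_a-1$ and $d_b-1$ are our two edge potentials. Now (b) follows from Proposition~\ref{coeffs}(b), and (c) from Theorems~\ref{excision} and~\ref{MV}.

If $\TM$ halts then excision fails by Theorem~\ref{excision}. Since $\MH(K)\to\MH(H)$ is injective, \eqref{chains} shows that the right hand side in (d) is the rank of $\HH_k(\MC_{*,l}(G,H))$. The inequality follows from the rational version of~\eqref{defect}, with $\lambda$ the first length in which $\rT^K(d_a,d_b)$ has rational homology.
\end{proof}

\section{Proof of the criterion for excision}\label{S:pfexc}

Fix a convex decomposition and potentials $f,g$ on $X$. Call a tuple \emph{mixed} if it lies neither in $G$ nor in $H$. The mixed tuples form a basis of
\[
Q=T^X(f,g)\big/\bigl(T^G(f,g)+T^H(f,g)\bigr).
\]
Given a mixed tuple $(x_0,\dots,x_k)$, let $j$ be least such that $(x_0,\dots,x_j)$ is mixed, and let $i<j$ be greatest with $x_i\notin K$. Then $(x_i,x_j)$ is opposite and the entries between them lie in $K$. Call $(x_0,\dots,x_i)$ the \emph{head}, $(x_j,\dots,x_k)$ the \emph{tail}, and $(k-j,i)$ the \emph{type}. We order types lexicographically.

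\begin{lemma}\label{filtration}
Type defines an increasing filtration of $Q$ by subcomplexes, finite in each length. The associated graded complex in length $l$ is a direct sum, over the possible heads and tails, of complexes isomorphic up to sign and a shift of degree to $\rT^K_{*,l-w}(d_{x_i},d_{x_j})$, where
\[
w=f(x_0)+\ell(x_0,\dots,x_i)+\ell(x_j,\dots,x_k)+g(x_k).
\]
\end{lemma}

\begin{proof}
Suppose that deleting $x_r$ leaves a mixed tuple. If $r\ge j$, or if the initial segment ending at $x_j$ ceases to be mixed, then the tail gets shorter. Otherwise the tail is unchanged, and then the head gets shorter if $r\le i$ and is unchanged if $i<r<j$. So we have a filtration, and in the associated graded complex only the faces with $i<r<j$ survive.

With head and tail fixed, the entries between them form an arbitrary tuple in $K$ with consecutive entries distinct, possibly empty. The surviving faces are those of $\rT^K(d_{x_i},d_{x_j})$. The empty tuple is the generator in degree $-1$, because $d(x_i,x_j)=\min_K(d_{x_i}+d_{x_j})$.
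\end{proof}

\begin{proof}[Proof of Theorem~\ref{excision}]
Take $f=g=0$, so that $Q=\MC(X)/\MC(G,H)$. No generator of $\MC(G,H)$ has opposite endpoints, so (i) implies (ii).

Assume (iii). We have $w\ge0$, with equality only in type $(0,0)$. By Lemma~\ref{filtration}, $Q$ is acyclic in lengths below $\lambda$, which is (i). In length $\lambda$ the lemma shows that the subcomplex of type $(0,0)$ includes into $Q$ by a quasi-isomorphism. This inclusion respects the splitting by endpoints. For opposite endpoints it gives
\begin{equation}\label{ends}
\MH_{k,\lambda}(X;a,b)\cong\HH_{k-2}\bigl(\rT^K_{*,\lambda}(d_a,d_b)\bigr),
\end{equation}
and for all other endpoints it shows that the summand of $Q_{*,\lambda}$ is acyclic. Together these give~\eqref{defect}.

Finally, if (iii) fails, apply~\eqref{ends} with $\lambda$ replaced by the first length in which it fails. This shows that (ii) fails. The argument is unchanged over $\mathbb{Q}$.
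\end{proof}

\begin{proof}[Proof of Proposition~\ref{coeffs}]
In (a), all the summands in Lemma~\ref{filtration} are acyclic by Theorem~\ref{excision}, so $Q$ is acyclic. In (b), take $f=g=0$. The lemma shows that $Q$ has Euler characteristic zero in each length. The claim follows from~\eqref{chains} and the fact that magnitude is the graded Euler characteristic of the magnitude chain complex~\cite{HW}.
\end{proof}

\section{Proof that edge potentials suffice}\label{S:pfedge}

It is easy to realise a potential by a new vertex joined to $K$ by long paths, but the other vertices of those paths have potentials that we cannot control. We therefore absorb the paths into the graph, using Proposition~\ref{product} to keep track of their effect.

\begin{proof}[Proof of Proposition~\ref{edge}]
Add a constant to $f$ so that $\min f=D$, which only shifts lengths. Form $U$ by joining a new vertex $u$ to each $x\in K$ by a new path of length $f(x)\le2D$. Then $K$ is convex in $U$, the potential $d_u$ restricts to $f$, and $U$ has diameter at most $4D$. Extend $g$ to $U$ by
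\[
\bar g(v)=\min_{x\in K}\bigl(g(x)+d(x,v)\bigr).
\]
Let $W$ be the triangle on vertices $p,q,r$, let $L$ be its edge $\{q,r\}$, and put $\varphi=\min(d_q,d_r)$. Define
\[
K'=(U\cp L)\cup(K\cp W),\qquad f'=d_u\oplus\varphi,\qquad g'=\bar g\oplus d_p.
\]
By Proposition~\ref{product}, $K'$ is convex in $U\cp W$. So it has diameter at most $4D+1$, and $f'$ is the potential of the edge $\{u\}\cp L$. If $g$ is the potential of an edge $e$, then $g'$ is that of $e\cp\{p\}$.

Use the potentials $(d_u,\bar g)$ on $U$ and $K$, and $(\varphi,d_p)$ on $W$ and $L$. By Lemma~\ref{basic} and the five lemma, followed by Propositions~\ref{product} and~\ref{coeffs}(a), there are quasi-isomorphisms
\[
N:=T^U\otimes T^L+T^K\otimes T^W\longrightarrow T^{U\cp L}+T^{K\cp W}\longrightarrow T^{K'}.
\]
We have $\min_U(d_u+\bar g)=\bar g(u)=\min_K(f+g)$, and $\varphi+d_p$ is constant, so all the augmentations are compatible. The complexes $\rT^U$ and $\rT^W$ are acyclic, since $d_u$ and $d_p$ have gates. Hence so is the augmented complex of $T^U\otimes T^W$. Up to a shift of degree, $\rT^{K'}$ therefore has the homology of
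\[
(T^U\otimes T^W)/N=(T^U/T^K)\otimes(T^W/T^L),
\]
and the two factors have the homology of $\rT^K$ and $\rT^L$. Both potentials are constant on the edge $L$, so $T^L$ has zero differential and two generators in each degree. Thus $\HH_*(\rT^L)$ is free and nonzero. The algebraic K\"unneth theorem gives the result, with $F$ a shift of this group.
\end{proof}

\section{Proof that transversality is undecidable}\label{S:pfmachine}

In this section we prove Proposition~\ref{machine}. We pass from $\TM$ to a machine acting on words of fixed size. We then construct potentials whose homology is governed by the operators $\theta\pm1$, where $\theta$ is one step of that machine.

\subsection{Queue machines}

\begin{definition}
A \emph{queue machine} consists of finite sets $\Gamma$ of letters and $S$ of states, maps $\alpha,\omega\colon S\to\Gamma$, and a partially defined map $\delta\colon S\times\Gamma\to S$. We require that $\alpha(s)\ne\omega(s)$ for all $s$, and that $t=\delta(s,c)$, when defined, satisfies $\alpha(t)=c$ and $\omega(t)\ne\omega(s)$.

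A \emph{configuration} of size $l\ge1$ is a tuple $(s;c_0,\dots,c_l)$ with consecutive letters distinct, $c_0=\alpha(s)$ and $c_l=\omega(s)$. If $t=\delta(s,c_1)$ is defined, its \emph{successor} is the configuration $(t;c_1,\dots,c_l,\omega(t))$. A configuration is \emph{immortal} if successors can be taken indefinitely.
\end{definition}

\begin{lemma}\label{queue}
From $\TM$ one can compute a queue machine that has no immortal configuration if $\TM$ does not halt, and has one of odd size if $\TM$ halts.
\end{lemma}

\begin{proof}
We first describe a finite automaton moving in one direction round a circular tape with at least two cells. At each step it reads the current cell and the next one, and then either stops or rewrites the current cell and advances.

Encode the configurations of $\TM$ on a finite piece of tape as words in the usual way. One step of $\TM$ then replaces each symbol by a function of itself and its two neighbours, and we let halting configurations be fixed. A cell of the circular tape holds either a marker $\$$, or a symbol together with a \emph{clock bit} and a \emph{phase bit}. The automaton remembers the previous symbol or marker it read, a phase, a carry bit, a flag, and a mode which is either \emph{run} or \emph{reset}. Its rules are as follows.
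\begin{itemize}
\item At a marker it stops if the next cell is a marker, or if it is in run mode with carry $1$. Otherwise it leaves the marker and flips its own phase. It enters reset mode if the flag is raised and run mode if not, then lowers the flag and sets the carry to $1$.
\item At any other cell it stops unless the phase bit equals its own phase, and it flips that bit. In run mode it updates the symbol by the rule of $\TM$, stopping if the head would move onto a marker. It also adds the carry to the clock bit as in binary addition, and raises the flag if the symbol read shows a halting state. In reset mode it writes the clock bit $0$ and the appropriate symbol of the initial configuration, whose head sits just after a marker.
\end{itemize}

Suppose the automaton runs forever from some starting position. There is a marker, for otherwise some cell would have the wrong phase at its second visit. The markers cut the tape into nonempty segments. After the first marker is read, each pass over a segment either resets it, or performs one step of $\TM$ and increases its binary clock without overflow. So every segment is reset infinitely often. Once all have been reset, they only ever hold configurations from the computation of $\TM$ on the blank tape. Further resets require a halting state to be read, so $\TM$ halts.

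Conversely, suppose that $\TM$ halts after $\tau$ steps. Take one marker and one freshly reset segment with an odd number $n\ge\tau+2$ of cells. Start at its first cell as if the marker had just been read, in run mode and with matching phases. After $\tau+1$ passes in run mode and one in reset mode we are back in the same situation, except that all phases may have flipped. So the automaton runs forever on a tape with an even number of cells.

To obtain a queue machine, let a letter be a cell content together with a parity in $\Z/2$. A state is a triple $s=(q,c,c')$, where $q$ is a state of the automaton and $c=\alpha(s)$, $c'=\omega(s)$ are letters of opposite parity. Suppose that $e$ has parity opposite to $c$, and that the automaton in state $q$, reading the contents of $c$ and $e$, writes $\gamma$ and enters state $q'$. Then put $\delta(s,e)=(q',e,c'')$, where $c''$ has content $\gamma$ and the parity of $c$. Otherwise leave $\delta(s,e)$ undefined. This is a queue machine. Forgetting parities turns an immortal configuration into an infinite run of the automaton. An infinite run on an even number $l+1$ of cells lifts to an immortal configuration of size $l$, using alternating parities.
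\end{proof}

\subsection{The potentials}
Fix this queue machine and a letter $c_*\in\Gamma$. Let $K_\Gamma$ be the complete graph on $\Gamma$ and put $J=K_\Gamma\cp K_\Gamma$. For $x=(c,c')\in J$ define
\[
S_0(x)=\{s:\alpha(s)=c,\ \omega(s)=c'\},\qquad
S_1(x)=\{s:\alpha(s)=c,\ \omega(s)\ne c'\}.
\]
Let $o$ be a new symbol, and define $r_x\colon S\to S_1(x)\cup\{o\}$ by
\[
r_x(s)=\begin{cases}
s&\text{if }s\in S_1(x),\\
\delta(s,c)&\text{if }\alpha(s)\ne c,\ \omega(s)=c'\text{ and }\delta(s,c)\text{ is defined},\\
o&\text{otherwise.}
\end{cases}
\]
The axioms of a queue machine ensure that $\delta(s,c)\in S_1(x)$ in the second case.

Let $R$ be the star with centre $o$ and leaves $S$, and let $\Sigma$ be the contractible square complex $R\times R$. Write $v_s=(s,o)$ for $s\in S\cup\{o\}$. For each $x=(c,c')$ we filter $\Sigma$ by subcomplexes $\Sigma_n(x)$, which are empty for $n<0$ and equal to $\Sigma$ for $n\ge2$.
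\begin{itemize}
\item $\Sigma_0(x)$ consists of the $v_s$ with $s\in S_0(x)$, together with $v_o$ if $c=c_*$.
\item $\Sigma_1(x)$ consists of $v_o$, all the $v_s$, the edge $v_sv_o$ whenever $r_x(s)=o$, and the edge path
\[
(s,o),\ (s,t),\ (o,t),\ (t,t),\ (t,o)
\]
whenever $t=r_x(s)\notin\{s,o\}$.
\end{itemize}
Thus $\Sigma_1(x)$ is a forest with one component for each element of $S_1(x)\cup\{o\}$, and $v_s$ lies in the component indexed by $r_x(s)$.

For a cell $\rho$ of $\Sigma$, let $\varphi_\rho(x)$ be the least $n$ with $\rho\subset\Sigma_n(x)$. This takes values in $\{0,1\}$ if $\rho$ is $v_o$ or some $v_s$, and in $\{1,2\}$ otherwise. So each $\varphi_\rho$ is a potential on $J$.

Let $R'$ be the barycentric subdivision of $R$ and put $B=R'\cp R'$. The vertices of $B$ are the cells of $\Sigma$, two being adjacent when one is a facet of the other. Set $K=J\cp B$, which has diameter at most $2+8=10$, and define
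\[
f(c,c',\rho)=d(c,c')+\dim\rho,\qquad g(c,c',\rho)=\varphi_\rho(c,c')-\dim\rho.
\]
If $\rho'$ is a facet of $\rho$ then $0\le\varphi_\rho-\varphi_{\rho'}\le2$, so both functions are potentials.

\subsection{Computing the homology}
We use~\eqref{tor} and resolve $M_f=M_d\otimes M_{\dim}$ one factor at a time.

The $\sigma J$-module $M_d$ is the algebra $\sigma K_\Gamma$, regarded as a bimodule over itself. Tensoring its normalised bar resolution with a $\sigma J$-module $N$ gives the Hochschild complex
\[
C_k(N)=\bigoplus_{c_0\ne c_1\ne\cdots\ne c_k}N(c_0,c_k)\langle k\rangle,\qquad\partial=\partial_0+(-1)^k\partial_k.
\]
Here $\partial_0$ deletes $c_0$ and applies $N(c_0,c_k)\to N(c_1,c_k)$, while $\partial_k$ deletes $c_k$ and applies $N(c_0,c_k)\to N(c_0,c_{k-1})$. The inner faces vanish because $K_\Gamma$ is complete. The functor $C$ is exact, and we extend it to complexes of modules by totalising.

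\begin{lemma}\label{cellular}
The complex $T^K(f,g)$ has the same homology as $C(\mathcal D)$, where $\mathcal D$ is the following complex of $\sigma J$-modules. In length $n$, $\mathcal D(x)$ is the cellular chain complex of $(\Sigma_n(x),\Sigma_{n-1}(x))$. An edge from $x$ to $y$ acts by the inclusion of this pair into $(\Sigma_{n+1}(y),\Sigma_n(y))$.
\end{lemma}

\begin{proof}
Over $\sigma R'$ consider the sequence
\[
0\to\bigoplus_{e\in E(R)}P_e\langle1\rangle\to\bigoplus_{v\in V(R)}P_v\to M_{\dim}\to0,
\]
where the first map is given by the cellular boundary of $R$. Evaluate it at a vertex $z$ of $R'$. An edge $e\ne z$ maps to plus or minus its endpoint further from $z$, and an edge $e=z$ maps to the difference of its endpoints. So the sequence is exact.

Its tensor square is a projective resolution of $M_{\dim}$ over $\sigma B$, with one summand $P_\rho\langle\dim\rho\rangle$ for each cell $\rho$ of $\Sigma$. On tensoring over $\sigma B$ with $M_g$, this summand becomes the $\sigma J$-module $M_{\varphi_\rho}$. At $x$, the component of the differential from $\rho$ to a facet $\rho'$ is the incidence number if $\varphi_\rho(x)=\varphi_{\rho'}(x)$, and is zero otherwise. The resulting complex is therefore $\mathcal D$. The tensor product of our resolutions of $M_d$ and $M_{\dim}$ is a projective resolution of $M_f$, and tensoring it over $\sigma K$ with $M_g$ gives $C(\mathcal D)$.
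\end{proof}

The vertex $v_o$ spans a subcomplex of $\mathcal D$, namely the module $P_{c_*}\otimes M_0$ in degree $0$, where $M_0$ is the module of the zero potential on $K_\Gamma$. Let $\overline{\mathcal D}$ be the quotient.

\begin{lemma}\label{E}
There is a $\sigma J$-module $E$ such that $\HH_0(\overline{\mathcal D})\cong E$ and $\HH_1(\overline{\mathcal D})\cong E\langle1\rangle$, and $\overline{\mathcal D}$ has no other homology. The group $E(x)$ is free on $S_0(x)$ in length $0$ and on $S_1(x)$ in length $1$, and vanishes in other lengths. An edge from $x$ to $y$ sends $s\in S_0(x)$ to $r_y(s)$, where $o$ is read as $0$.
\end{lemma}

\begin{proof}
Passing to $\overline{\mathcal D}$ replaces each $\Sigma_n(x)$ by $\Sigma_n^+(x)=\Sigma_n(x)\cup\{v_o\}$. The reduced homology of this space is concentrated in degree $0$, and we call it $E_n(x)$. It is free on $S_n(x)$ for $n=0,1$, and zero otherwise. The inclusion $\Sigma_0^+(x)\subset\Sigma_1^+(y)$ induces $s\mapsto r_y(s)$, which is the zero map when $y=x$.

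The exact sequence of the pair $(\Sigma_n^+(x),\Sigma_{n-1}^+(x))$ now identifies its homology with $E_n(x)$ in degree $0$ and $E_{n-1}(x)$ in degree $1$. These identifications are natural for inclusions of pairs. So they respect the action of the edges of $J$, which together with the idempotents generate $\sigma J$.
\end{proof}

\begin{lemma}\label{step}
The complex $C(E)$ vanishes in lengths $l\le0$. In length $l\ge1$ it is the two-term complex
\[
\theta+(-1)^l\colon V_l\longrightarrow V_l,
\]
where $V_l$ is free on the configurations of size $l$, and $\theta$ sends a configuration to its successor, or to $0$ if there is none.
\end{lemma}

\begin{proof}
The first claim holds because $S_0(c,c)$ is empty. In length $l\ge1$ the complex lives in degrees $l$ and $l-1$. The generators in degree $l$ are the $(s;c_0,\dots,c_l)$ with $s\in S_0(c_0,c_l)$, which are the configurations. Those in degree $l-1$ are the $(s;c_0,\dots,c_{l-1})$ with $\alpha(s)=c_0$ and $\omega(s)\ne c_{l-1}$. We identify these with configurations by appending $\omega(s)$. By the formula for $r_y$, the face $\partial_l$ is then the identity. The face $\partial_0$ sends $(s;c_0,\dots,c_l)$ to $(\delta(s,c_1);c_1,\dots,c_l)$, or to $0$ if this is undefined, so it is $\theta$.
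\end{proof}

\begin{proof}[Proof of Proposition~\ref{machine}]
Tensoring $M_d$ with $P_{c_*}$ in the first variable leaves $P_{c_*}$ in the second. So the homology of $C(P_{c_*}\otimes M_0)$ is $M_0(c_*)=\Z$, in degree $0$ and length $0$. By Lemma~\ref{E} there is a long exact sequence
\begin{equation}\label{LES}
\cdots\to\HH_{k-1}(C(E))\langle1\rangle\to\HH_k(C(\overline{\mathcal D}))\to\HH_k(C(E))\to\HH_{k-2}(C(E))\langle1\rangle\to\cdots.
\end{equation}
In particular $C(\overline{\mathcal D})$ is acyclic in length $0$. Also $\min(f+g)=0$, attained at $(c_*,c_*,v_o)$. Lemma~\ref{cellular} therefore gives
\[
\HH_*\bigl(\rT^K(f,g)\bigr)\cong\HH_*\bigl(C(\overline{\mathcal D})\bigr).
\]
By Lemma~\ref{step} and~\eqref{LES}, this has Euler characteristic zero in every length.

If $\TM$ does not halt, then $\theta$ is nilpotent on each $V_l$ by Lemma~\ref{queue}. So $\theta\pm1$ is invertible over $\Z$, and both $C(E)$ and $C(\overline{\mathcal D})$ are acyclic.

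If $\TM$ halts, then there is an immortal configuration of some odd size $l$. There are finitely many configurations of that size, so there is a periodic orbit, and its sum is a nonzero element of the kernel of $\theta-1$. Thus $C(E)$ has nonzero rational homology. In the first length where it does so, the shifted terms of~\eqref{LES} vanish rationally, and so $C(\overline{\mathcal D})$ has nonzero rational homology as well.
\end{proof}

\end{document}
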